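# Two-loop QCD amplitudes for $t\bar tH$ production beyond the leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** In full colour, the two-loop virtual correction to $t\bar tH$ production is known only at leading power in two limits: boosted top quarks and a soft Higgs boson. We derive the next-to-leading power term of the soft-Higgs expansion, in both partonic channels and with exact dependence on $m_t^2/s$. The interference of the two-loop and Born amplitudes is expressed through $t\bar t$ amplitudes with shifted momenta and a shifted top mass, and two universal colour operators which we calculate analytically. Subleading-colour and top-loop contributions are included. The relative error falls from first to second order in the Higgs momentum.

## 1 Introduction

The process $pp\to t\bar tH$ gives direct access to the top-quark Yukawa coupling, and its measurement is expected to reach the percent level. The obstacle to an exact next-to-next-to-leading order prediction is the finite part of the two-loop amplitudes.

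Wang, Xia, Yang and Ye [1] obtained this finite part at leading power in the boosted limit, where all invariants are much larger than $m_t^2$. Catani et al. [2] used the leading power in the soft-Higgs limit. The two approximations were refined and combined in [3,4]. With exact kinematics, numerical results exist for the fermion-loop terms of the $q\bar q$ channel [5] and for the leading-colour terms of the $q\bar q$ [6] and $gg$ [7] channels. Ref. [6] assigns an uncertainty of 57% to its two-loop contribution because of the missing colour terms. To our knowledge, no power correction has been computed at two loops in either limit.

In this paper we compute the first power correction in the soft-Higgs limit. The main result is Eq. (4.1). It concerns the same interference as [1], but involves no expansion in $m_t^2/s$, and it is accurate to one more power than the soft formula of [2–4]. It also extends the boosted description of [1] to the region $(p_t+p_H)^2\simeq m_t^2$, which is excluded there. It does not give the mass corrections for a hard, wide-angle Higgs boson.

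Several ideas come from earlier work. Next-to-soft theorems go back to Low, Burnett and Kroll [8]. Scalar versions containing a mass derivative appear in [9], and shifted momenta were used for gluon emission in [10]. Soft-loop corrections are known for photon emission in QED [11,12] and, at one loop, for gluon emission from massive quarks [13]. Our use of heavy-quark effective theory (HQET) follows [12]. The main new ingredient is a non-abelian two-loop soft function.

Sec. 2 fixes the notation. Sec. 3 derives the factorization formula and computes its ingredients. Sec. 4 treats squared amplitudes, Sec. 5 contains checks, and Sec. 6 concludes. The two-loop reduction is in the appendix.

## 2 Notation and definitions

We consider
$$q\bar q,\ gg\ (p_1,p_2)\to t(p_3)+\bar t(p_4)+H(k)$$
at first order in the Yukawa coupling, in $d=4-2\epsilon$ dimensions. The top pole mass is $m$ and the Higgs vacuum expectation value is $v$. We take $k^\mu\sim m_H\sim\lambda m$ with $\lambda\to0$, at fixed generic angles and away from the $t\bar t$ threshold. Error estimates hold up to powers of $\ln\lambda$.

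The coupling $a=\alpha_s(\mu)/4\pi$ is the $\overline{\rm MS}$ coupling with $n_l$ flavours, and $T_F=1/2$. Infrared poles are removed by the minimal operator $\mathbf Z$ of [14]. We denote the finite remainders for $t\bar tH$ and $t\bar t$ production by
$$|\mathcal M\rangle=4\pi\alpha_s\sum_l a^l|\mathcal M^{(l)}\rangle,\qquad |\mathcal A\rangle=4\pi\alpha_s\sum_l a^l|\mathcal A^{(l)}\rangle .$$
The second is known through two loops [15]. Colour generators obey $\sum_i\mathbf T_i=0$.

With $n_{1,2}=-p_{1,2}/\mu$ and $n_{3,4}=p_{3,4}/m$, define
$$w_{ij}=-n_i\cdot n_j-i0,\quad E_i=-n_i\cdot k-i0,\quad L_i=\ln\frac{\mu}{2E_i},\quad L_H=\ln\frac{\mu^2}{-k^2-i0}.\tag{2.1}$$
The operator $\mathbf Z$ depends on the momenta only through the $w_{ij}$.

For two massive lines we write $w=\cosh\chi$ and $s_\chi=\sinh\chi$. We use the iterated integrals
$$H_\emptyset=1,\qquad H_{0\vec b}(\chi)=\int_0^\chi d\psi\,H_{\vec b}(\psi),\qquad H_{1\vec b}(\chi)=\int_0^\chi d\psi\,\coth\psi\,H_{\vec b}(\psi).$$
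For the outgoing top pair $\chi=\operatorname{arccosh}(n_3\cdot n_4)-i\pi$, and the path lies in $\operatorname{Re}\psi>0$.

Finally, let $\nu=1-2\epsilon$, $\nu'=1-4\epsilon$ and
$$\hat B=\frac{(11-7\epsilon)C_A-4(1-\epsilon)T_Fn_l}{(3-2\epsilon)\nu}=\beta_0+\epsilon B_1+\epsilon^2B_2+\dots,$$
so that $B_1=\frac{67}9C_A-\frac{20}9T_Fn_l$ and $B_2=\frac{404}{27}C_A-\frac{112}{27}T_Fn_l$.

## 3 Amplitudes at next-to-leading power

### 3.1 The factorization formula

Let $\Delta_i=2p_i\cdot k+k^2$ for $i=3,4$, and define
$$\mathcal E=\frac{2m^2}{\Delta_3}+\frac{2m^2}{\Delta_4},\qquad \hat p_3=p_3+\frac{\Delta_4\,k}{\Delta_3+\Delta_4},\qquad \hat p_4=p_4+\frac{\Delta_3\,k}{\Delta_3+\Delta_4}.\tag{3.1}$$
Then $\hat p_3+\hat p_4=p_1+p_2$ and $\hat p_3^2=\hat p_4^2\equiv\hat m^2$ hold exactly, with $\hat m=m(1+1/\mathcal E)+O(\lambda^2)$. From now on $\mathcal A$ is evaluated at these momenta with pole mass $\hat m$. Its spin states are related to the original ones by pure boosts. We will show that
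$$v\,|\mathcal M\rangle=\Big[F\,(\mathcal E+\mathbf D)+\kappa\Big(\alpha_s\frac{\partial}{\partial\alpha_s}+\mathbf G\Big)\Big]|\mathcal A\rangle+O(\lambda).\tag{3.2}$$
Here $\mathcal E=O(1/\lambda)$, while $\mathbf D=a\mathbf D^{(1)}+a^2\mathbf D^{(2)}+\dots$ and $\mathbf G=a\mathbf G^{(1)}+\dots$ are spin-independent colour operators of order $\lambda^0$.

The constants $F=\partial\ln m/\partial\ln m_0$ and $\kappa=\partial\ln\alpha_s/\partial\ln m_0$ describe the response to a change of the bare mass $m_0$ at fixed bare coupling. They are known [2,3,16]. Writing $F=1+aF_1+a^2F_2$ and $\kappa=a\kappa_1+a^2\kappa_2$,
$$F_1=-6C_F,\qquad F_2=33C_F^2-\tfrac{185}3C_FC_A+\tfrac{26}3C_F(n_l+1)-6C_F\beta_0\ln\frac{\mu^2}{m^2},$$
$$\kappa_1=\tfrac43,\qquad \kappa_2=\tfrac43(5C_A-3C_F).$$

The derivation uses the standard separation into hard, collinear and soft modes, as encoded in HQET and soft-collinear effective theory [17].

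**Effective Lagrangian.** The Higgs amplitude is the linear response of the $t\bar t$ amplitude to $m_0\to m_0(1+\sigma)$, with $\sigma=e^{ik\cdot x}/v$. Integrating out the hard modes gives a local Lagrangian and a local production vertex. Couplings without derivatives of $\sigma$ are fixed by taking $\sigma$ constant, which is just QCD with another mass. Hence
$$\delta\mathcal L=-mF\sigma\sum_{i=3,4}\bar h_ih_i+\tfrac14\kappa\,\sigma\,G_{\mu\nu}^aG^{a\mu\nu}.\tag{3.3}$$
Relative to the kinetic terms, these two terms are of order $1/\lambda$ and $\lambda^0$.

There are two other types of operator at order $\lambda^0$. Those of the form $\sigma$ times a quark kinetic term are removed by rescaling the fields. Those coupling $\partial_\mu\sigma$ to a vector or axial current are forbidden by time reversal and parity. Derivatives of $\sigma$ in the vertex contribute at $O(\lambda)$.

We remove the first term of (3.3) by $h_i\to e^{i\varphi_i}h_i$, where $n_i\cdot\partial\varphi_i=-mF\sigma$. This colour-singlet phase commutes with the chromomagnetic operator. In the $1/m$ kinetic operator it generates
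$$\tfrac12\,\bar h_i\{u_i^\mu,iD_\mu\}h_i,\qquad u_i=F\sigma\,\delta n_i,\qquad \delta n_i=\frac{k}{n_i\cdot k}-n_i .\tag{3.4}$$
Apart from (3.4) and $\sigma G^2$, all dependence on $\sigma$ now sits in the vertex. Effective-theory loops without one of these two insertions are scaleless. Both insertions are already of order $\lambda^0$, so they multiply only the leading vertex.

**Hard region.** This is the tree-level matrix element of the effective theory. Reparametrization invariance [18] fixes its $1/m$ terms to be those of a Dirac particle of mass $m(1+F\sigma)$. The outgoing wave function is
$$\bar u(p_i)\,e^{ip_i\cdot x}\Big[1+Fm\sigma\,\frac{2m+\gamma\cdot k}{\Delta_i}\Big],$$
and similarly for the antiquark.

The term $2m$ gives the eikonal factor and carries momentum $p_i+k$ into the vertex. Expanding in $k$ shifts the vertex momentum by $\delta p_i=F\sigma m^2k/(p_i\cdot k)$. The term $\gamma\cdot k$ equals $\frac12F\sigma(1+\gamma\cdot\delta n_i)$ at this order. It turns $\bar u(p_i)$ into the boosted spinor of momentum $p_i+\delta p_i$ and mass $m(1+F\sigma)$. The vertex coefficient is evaluated at this same mass.

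The response is therefore $F\sigma\mathcal E$ times the $t\bar t$ amplitude, plus the variation of that amplitude under $(\delta p_i,\delta\ln m,\delta\ln\alpha_s)=(\delta p_i,F\sigma,\kappa\sigma)$. By Taylor's theorem, this equals $F\sigma\mathcal E$ times the amplitude at arguments shifted by these amounts divided by $F\sigma\mathcal E$, up to $O(\lambda)$. The shifted point is (3.1), together with $\delta\ln\alpha_s=\kappa/(F\mathcal E)$. It conserves momentum, so no continuation of the vertex away from momentum conservation is needed.

**Soft and collinear regions.** The insertion (3.4) changes the velocity of the heavy-quark Wilson line from $n_i$ to $n_i+u_i(x)$. It thus displaces the line by $F\sigma(0)\xi_i(\tau)$, where
$$\xi_i(\tau)=\delta n_i\int_0^\tau d\tau'\,e^{i n_i\cdot k\,\tau'}.\tag{3.5}$$
Let $\mathbf D_0$ be the first variation of the bare correlator of the four Wilson lines under $\xi_3,\xi_4$. Let $\mathbf G_0$ be the sum of soft and collinear loops with one insertion of $\frac14e^{ik\cdot x}G^2$.

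The hard region contains $\mathbf Z$ at the shifted point. Multiplying all regions by $\mathbf Z^{-1}$ at the original point gives (3.2), with
$$\mathbf D=\mathbf Z^{-1}(\mathbf D_0\mathbf Z+\delta_n\mathbf Z),\qquad \mathbf G^{(1)}=\mathbf G_0^{(1)}+\mathbf Z^{(1)}.\tag{3.6}$$
Here $\delta_n$ is the variation under $\delta n_3,\delta n_4$. Since $\kappa=O(a)$, the operator $\mathbf G$ is needed only at one loop.

### 3.2 Calculation of the deflection operator $\mathbf D$

Webs on undeformed lines are scaleless, so $\mathbf D_0$ is the sum of the variations of the webs. Webs on a single line have no first variation, because there is no second transverse vector. Through two loops this leaves dipoles $\mathbf T_i\cdot\mathbf T_j$ and tripoles $f^{abc}\mathbf T^a_i\mathbf T^b_j\mathbf T^c_l$. The commutators in (3.6) are also tripoles. Sec. 4 shows that tripoles drop out of the Born interference, and we do not compute them.

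Each dipole is a cusp with $C_F\to-\mathbf T_i\cdot\mathbf T_j$. In Euclidean space, take its sides to be $se+\xi(s)$ and $-tn$, with $s,t>0$, $e^2=1$, $\xi\cdot e=0$ and $w=e\cdot n$. Let $N=\Gamma(1-\epsilon)/(4\pi^{2-\epsilon})$. Covariance and dimensional analysis give
$$\delta\ln W=-C_F\int_0^\infty\frac{ds}{s^2}\;\xi(s)\cdot n\,\sum_{l}(g_0^2Ns^{2\epsilon})^l f^{(l)}(w).\tag{3.7}$$

The variation inserts $\xi^\mu e^\nu G_{\mu\nu}$ on the line. With $R=1+2wt+n^2t^2$, single-gluon exchange gives
$$f^{(1)}\equiv f(\epsilon)=2(1-\epsilon)\int_0^\infty dt\,R^{-2+\epsilon}=f_0+\epsilon f_1+\epsilon^2f_2+\dots$$
In Appendix A we derive
$$f^{(2)}=\frac{\hat B}{4\epsilon}f(2\epsilon)+C_A(h_0+\epsilon h_1)+O(\epsilon^2).\tag{3.8}$$

For a massive partner, $n^2=1$, the coefficients are
$$s_\chi^3f_0=ws_\chi-\chi,\qquad s_\chi^3f_1=2(\chi-H_{10}),\qquad s_\chi^3f_2=4(H_{10}-H_{110}),\tag{3.9}$$
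$$s_\chi^3h_0=(1+w^2)H_{10}-(1-\zeta_2)\chi+\frac{\chi^3}6-ws_\chi\Big(\zeta_2+\frac{\chi^2}2\Big)-2\coth\chi\,H_{010},\tag{3.10}$$
$$\begin{aligned}s_\chi^3h_1={}&6(1+w^2)H_{110}-(6ws_\chi-4\coth\chi)H_{010}-8\zeta_3(ws_\chi-\chi)\\&-(2+4\zeta_2)\chi-\tfrac23\chi^3-(4-2\zeta_2)H_{10}+2H_{1000}+10H_{0010}\\&-\coth\chi\,\big(8H_{1010}+12H_{0110}-2\zeta_2\chi^2-\tfrac16\chi^4\big).\end{aligned}\tag{3.11}$$
For a massless partner, $n^2=0$, they are
$$f_0=\frac1w,\qquad f_1=f_2=0,\qquad h_0=-\frac{\zeta_2}{2w},\qquad h_1=-\frac{7\zeta_3}{2w}.\tag{3.12}$$

We now insert (3.5) into (3.7), with $s=i\tau$, $e=n_i$ and $n=-n_j$. The integral over $s$ is
$$\int_0^\infty ds\,s^{-2+2l\epsilon}\,\frac{1-e^{-E_is}}{E_i}=\frac{\Gamma(2l\epsilon)}{1-2l\epsilon}E_i^{-2l\epsilon}.$$
Put $\ell=L_i+1$ and $\eta(\epsilon)=f(\epsilon)\exp[2\epsilon\ell+(2+\frac52\zeta_2)\epsilon^2]$. After coupling renormalization, the coefficient of $\mathbf T_i\cdot\mathbf T_j\,\delta n_i\cdot n$ in $\mathbf D_0$ is
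$$\frac{2a}{\epsilon}\eta(\epsilon)+a^2\Big[\frac{\hat B(1-\zeta_2\epsilon^2)\eta(2\epsilon)-2\beta_0\eta(\epsilon)}{\epsilon^2}+\frac{4C_A}{\epsilon}(1+4\epsilon\ell)(h_0+\epsilon h_1)\Big].\tag{3.13}$$
The term $\delta_n\mathbf Z$ removes the poles, as verified in Sec. 5. Up to two-loop tripoles, we obtain
$$\mathbf D^{(l)}=-\sum_{i=3,4}\ \sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j\Big(w_{ij}+\frac{E_j}{E_i}\Big)\,d^{(l)}(w_{ij},L_i+1),\tag{3.14}$$
$$\begin{aligned}d^{(1)}(w,\ell)={}&4\ell f_0+2f_1,\\ d^{(2)}(w,\ell)={}&\beta_0\big[4(\ell^2+1+\zeta_2)f_0+4\ell f_1+2f_2\big]+B_1d^{(1)}+B_2f_0+4C_A(4\ell h_0+h_1).\end{aligned}$$

### 3.3 Calculation of the top-loop operator $\mathbf G$

**Soft part.** Two gluons from lines $i$ and $j$ meet at the $G^2$ vertex. We write their contribution to $\mathbf G_0^{(1)}$ as $-\frac14\sum_{i,j}\mathbf T_i\cdot\mathbf T_j\,G_{ij}$, including $i=j$.

For gluon momenta $l+l'=k$, the numerator is $(n_i\cdot n_j)(l\cdot l')-(n_j\cdot l)(n_i\cdot l')$. Terms that cancel an eikonal denominator depend on at most one line, and vanish by colour conservation. Using $2l\cdot l'=k^2-l^2-l'^2$, the rest is a box and two triangles:
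$$G_{ij}=-(w_{ij}k^2+2E_iE_j)\,\mathcal B_{ij}-w_{ij}(\mathcal T_{ij}+\mathcal T_{ji}).$$
With $R(x,y)=n_i^2x^2+2w_{ij}xy+n_j^2y^2$ and $\bar z=1-z$,
$$\mathcal B_{ij}=4\Gamma(2+\epsilon)(\mu^2e^{\gamma_E})^\epsilon\int_0^1dz\int_0^\infty\frac{dx\,dy}{[-z\bar zk^2+2zxE_i+2\bar zyE_j+R(x,y)]^{2+\epsilon}},$$
$$\mathcal T_{ij}=4\Gamma(1-\epsilon)\Gamma(2\epsilon)e^{\epsilon\gamma_E+2\epsilon L_i}\int_0^\infty dy\,R(1,y)^{-1+\epsilon}.$$

If $n_j^2=0$, the $y$ integral is elementary, and rescaling $x\to\bar zx$ exposes the poles. If both lines are massive, the box is finite and reduces to one integral through
$$\int_0^\infty\frac{dz_1\,dz_2}{(Qz_1z_2+Az_1+Bz_2+R)^2}=\frac{\ln(AB/QR)}{AB-QR}.$$

Let $r=-w_{ij}k^2/(2E_iE_j)$, with $\ln r=\ln(2w_{ij})+L_i+L_j-L_H$. For $I=3,4$ and $j=1,2$, the symmetric matrix $G$ is
$$\begin{aligned}
G_{jj}&=\frac4{\epsilon^2}+\frac{4L_H}\epsilon+2L_H^2-2\zeta_2,\\
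G_{12}&=-\frac{4\ln r}\epsilon-2(\ln r+L_H)^2+2L_H^2-4\,{\rm Li}_2(1-r),\\
G_{Ij}&=\frac{2L_H-4L_j-4\ln 2w_{Ij}}\epsilon-2(\ln r+L_H)^2+4L_IL_H-2\zeta_2-4\,{\rm Li}_2(1-r),\\
G_{34}&=4\Phi_{34}-4\coth\chi\Big[\frac\chi\epsilon+\chi(L_3+L_4)+2H_{10}\Big],\\
G_{II}&=4\Phi_{II}-\frac4\epsilon-8L_I-8,
\end{aligned}\tag{3.15}$$
where
$$\Phi_{IJ}=-(w_{IJ}k^2+2E_IE_J)\int_0^\infty dt\,\frac{L_H-2L_I/2-2L_J/2+\ln t-\ln R(1,t)}{4E_IE_Jt+k^2R(1,t)}.$$
The prescriptions (2.1) fix all branches. In $G_{12}$ one has $|r|<1$ and $\ln r=\ln|r|-2\pi i$, and ${\rm Li}_2(1-r)$ stands for $\zeta_2-{\rm Li}_2(r)-\ln r\,\ln(1-r)$.

**Collinear part.** After the multipole expansion, collinear sector $j$ sees a coupling $g(t)=g(1+\frac12\kappa\sigma(0)e^{i\omega t})$ that depends only on light-front time $t$. Here $\omega$ is the light-front energy of the Higgs boson. Rescaling the gluon field changes the kinetic term by a total derivative, so the light-front Hamiltonian is the usual one with $g\to g(t)$.

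In light-cone gauge only the self-energy contributes. For an intermediate state with energy excess $\delta$, its variation contains
$$\frac12\int_{t_1<t_2<0}dt_1dt_2\,e^{-i\delta(t_2-t_1)}(e^{i\omega t_1}+e^{i\omega t_2})=-\frac1{2\omega}\Big(\frac1{\delta+\omega}+\frac1\delta\Big).$$
The second term is scaleless. The first gives half of the one-loop propagator correction at virtuality $-2p_j\cdot k$. That correction is the correlator defining the inclusive jet function [19], so the contribution is
$$\frac12\Big(1-\frac{\zeta_2}2\epsilon^2\Big)e^{\epsilon L_j}\Big(\frac{4\mathbf T_j^2}{\epsilon^2}+\frac{\gamma_j}\epsilon+c_j\Big),\tag{3.16}$$
with $(\gamma_q,c_q)=(3C_F,7C_F)$ and $(\gamma_g,c_g)=(\beta_0,B_1)$.

Adding $\mathbf Z^{(1)}$ removes the poles and leaves
$$\mathbf G^{(1)}=-\frac14\sum_{i,j=1}^4\mathbf T_i\cdot\mathbf T_j\,G_{ij}\Big|_{\epsilon^0}+\sum_{j=1,2}\Big[\mathbf T_j^2(L_j^2-\zeta_2)+\frac{\gamma_jL_j+c_j}2\Big].\tag{3.17}$$

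## 4 Squared amplitudes and the boosted limit

### 4.1 Squared amplitudes

At tree level, (3.2) reads $v\mathcal M^{(0)}=\mathcal E\mathcal A^{(0)}+O(\lambda)$. The map between spin states is unitary, so spin sums reduce to those of $t\bar t$ production.

A tripole is proportional to $[\mathbf T_i\cdot\mathbf T_j,\mathbf T_j\cdot\mathbf T_l]$, which is antisymmetric in a real orthonormal colour basis. The spin-summed Born matrix $|\mathcal A^{(0)}\rangle\langle\mathcal A^{(0)}|$ is real and symmetric. The trace of their product vanishes, as observed in [20].

Summing over spins and colours, we arrive at our main result, valid in both channels:
$$\boxed{\begin{aligned}v^2\langle\mathcal M^{(0)}|\mathcal M^{(2)}\rangle={}&\mathcal E^2\,\langle\mathcal A^{(0)}|\mathcal A^{(2)}+F_1\mathcal A^{(1)}+F_2\mathcal A^{(0)}\rangle\\&+\mathcal E\,\langle\mathcal A^{(0)}|\,2\kappa_1+\mathbf D^{(1)}\,|\mathcal A^{(1)}\rangle\\&+\mathcal E\,\langle\mathcal A^{(0)}|\,\kappa_2+\kappa_1\mathbf G^{(1)}+F_1\mathbf D^{(1)}+\mathbf D^{(2)}\,|\mathcal A^{(0)}\rangle+O(\lambda^0).\end{aligned}}\tag{4.1}$$
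The operators are given by (3.14) and (3.17). The $O(\lambda^{-2})$ term is the approximation of [2], and the $O(\lambda^{-1})$ term is new.

The only process-dependent two-loop input is the unpolarized $t\bar t$ interference at the single point (3.1). No derivatives of it are needed. At leading power the choice of momentum mapping is an ambiguity of relative order $\lambda$, and (4.1) removes it.

### 4.2 Boosted top quarks

Now let $p_i\cdot k\ll m^2\ll|p_i\cdot p_j|$ for $i\neq j$, taking the soft limit first. The coefficients (3.9)–(3.11) tend to (3.12). The dipole part of $\mathbf D$ becomes
$$\mathbf D=\sum_{i=3,4}d_\infty(L_i+1)\Big[C_F+\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j\frac{m^2\,k\cdot p_j}{(k\cdot p_i)(p_i\cdot p_j)}\Big],$$
$$d_\infty(\ell)=4a\ell+a^2\big[4\beta_0(\ell^2+1+\zeta_2)+4(B_1-2\zeta_2C_A)\ell+B_2-14\zeta_3C_A\big].$$

The mass-factorization formula used in [1] applies to the renormalized $t\bar t$ amplitude. Up to mass-suppressed terms, it equals $\mathcal Z^{(m|0)}_{[q,g]}\mathcal Z^{(m|0)}_{[t]}\boldsymbol{\mathcal S}$, evaluated at mass $\hat m$, times the massless amplitude. In this region (4.1) therefore requires only massless four-point amplitudes.

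## 5 Validation

No anomalous dimension was used in calculating the bare operators. The cancellation of their poles is therefore a test of both the factorization and the calculation.

**Poles of $\mathbf D$.** The poles of (3.13) are
$$\frac{2af_0}\epsilon+a^2\Big[-\frac{\beta_0f_0}{\epsilon^2}+\frac{B_1f_0+4C_Ah_0}\epsilon\Big].$$
They cancel against $\delta_n\ln\mathbf Z$ if the cusp anomalous dimension obeys
$$\frac{d\gamma_{\rm cusp}}{dw}=4af_0+4a^2(B_1f_0+4C_Ah_0).$$
In our notation, the known result [21] is
$$\begin{aligned}\gamma_{\rm cusp}={}&\big[4a+4a^2(B_1-4\zeta_2C_A)\big](\chi\coth\chi-1)\\&+16a^2C_A\Big[\frac{1+\chi^2}2-\coth\chi\Big(H_{10}+\frac{\chi^3}6\Big)+\coth^2\chi\,H_{010}\Big].\end{aligned}$$
Differentiation reproduces $f_0$ and $h_0$ for all $\chi$. For a massless partner, (3.12) gives the light-like coefficient $4a+4a^2(B_1-2\zeta_2C_A)$, as required.

**Poles of $\mathbf G$.** By colour conservation, all dependence on $k$ cancels between the poles of (3.15) and (3.16). Their sum is
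$$\frac{\mathbf T_1^2+\mathbf T_2^2}{\epsilon^2}+\frac1\epsilon\Big[\frac{\gamma_1+\gamma_2}2+2C_F+2\,\mathbf T_3\cdot\mathbf T_4\,\chi\coth\chi+2\sum_{i<j,\ i\le2}\mathbf T_i\cdot\mathbf T_j\ln2w_{ij}\Big],$$
which is $-\mathbf Z^{(1)}$.

**The finite function $h_1$.** This function is not tested by the poles. We have three other checks.

1. The $1/\chi^2$ singularities of the individual terms of $h_1$ cancel at $\chi\to0$, where the contour is smooth.
2. At large $\chi$ the growing terms cancel, and $H_{110}-H_{010}\to\frac34\zeta_3$. Hence $wh_1\to-\frac72\zeta_3$, in agreement with the evaluation at $n^2=0$ in Appendix A.
3. For antiparallel Euclidean lines, $w\to-1$, the leading singularity of (3.8) is $(\hat B/4\epsilon-C_A/\nu)f(2\epsilon)$, with all $\zeta_3$ terms cancelling. This is the one-loop correction to the static force, whose constant is $B_1-4C_A=\frac{31}9C_A-\frac{20}9T_Fn_l$ [22].

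## 6 Conclusion

We have obtained the two-loop Born interference for $t\bar tH$ production through next-to-leading power in the Higgs momentum, in full colour and with top loops. The correction has three sources: a shift of the top mass and momenta, the deflection of the heavy quarks by the Higgs field, and a local change of the strong coupling.

Eq. (4.1) can replace the leading-power soft formula in combinations such as [3,4]. It also gives an asymptotic constraint on direct calculations, including the colour structures they have not yet reached.

Two limitations remain. The tripole part of $\mathbf D^{(2)}$ would be needed for the two-loop amplitude as a colour vector. Also, the expansion treats $m_H/m_t$ as small, as the existing soft approximation does, and we have not studied its numerical accuracy at physical masses.

## A The two-loop deflection function

We work in Feynman gauge and first take $n^2=1$. Let $S^2=1-w^2$. All integrals are defined by analytic continuation in $\epsilon$, and $t$ runs from $0$ to $\infty$. Define
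$$I=\int dt\,R^{-1+\epsilon},\quad K=\int dt\,R^{-1+2\epsilon},\quad J=\int dt\,t^{2\epsilon}R^{-1+\epsilon},\quad q_j=\int dt\,t^{-j+2\epsilon}R^\epsilon,$$
$$\Lambda(t)=I-2\int_0^tdt'\,t'^{-2\epsilon}R^{-1+\epsilon},\quad C_0=\int dt\,t^{-1+2\epsilon}R^\epsilon\Lambda,\quad C_1=\int dt\,t^{2\epsilon}R^{-1+\epsilon}\Lambda .$$
We abbreviate $q=q_1$, $f=f(\epsilon)$ and $X=2wC_0+S^2C_1$.

All reductions in $t$ follow from integrating $\partial_t(t^bR^c)$ and $\partial_t(t^bR^c\Lambda)$. In particular,
$$S^2f=\nu I-w,\qquad \nu q_2=2\epsilon(2wq+S^2J),\qquad (1-\epsilon)q_3=2\epsilon q-(1-3\epsilon)wq_2 .$$

### A.1 Diagrams

Place the field-strength insertion at $s=1$. There are five contributions to $f^{(2)}$. The gluon self-energy gives
$$f_{\rm SE}=\frac{(5-3\epsilon)C_A-4(1-\epsilon)T_Fn_l}{3-2\epsilon}\,\frac{f(2\epsilon)}{4\epsilon\nu}.$$

The two gluons in the commutator term of $G_{\mu\nu}$ either attach to the two lines or meet in a three-gluon vertex. These give, respectively,
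$$f_{\rm c}=-\frac{C_AI}{2\nu},\qquad f_{\rm c'}=-\frac{3C_Af(2\epsilon)}{8\epsilon\nu}.$$

For crossed exchanges, the integral over the second gluon reduces to boundary terms by homogeneity:
$$\begin{aligned}f_{\rm X}&=\frac{C_A(1-\epsilon)}{2\epsilon}\int dt\,R^{-2+\epsilon}\Big[\frac{1+t^{2\epsilon}}\nu+w\Big(2\int_t^\infty dt'\,R^{-1+\epsilon}-I-t^{2\epsilon}\Lambda\Big)\Big]\\&=\frac{C_A}{4\epsilon S^2}\Big[S^2I-\frac w\nu+J-q_2-\nu wC_1+2\epsilon wX-2w^2K\Big].\end{aligned}\tag{A.1}$$

In the last contribution, $f_{\rm Y}$, the linear part of $G_{\mu\nu}$ enters a three-gluon vertex.

### A.2 Reduction of the three-gluon diagram

Let $D(x)=(x^2)^{-1+\epsilon}$, $B(x)=(x^2)^\epsilon/\epsilon$ and
$$Y=4N\int d^dz\,D(z-x_1)D(z-x_2)D(z-x_3).$$
This function satisfies
$$(x_{21}\cdot\partial_2+\nu)Y=D(x_{23})\,[B(x_{13})-B(x_{12})]\tag{A.2}$$
and its permutations. Indeed, both sides vanish as $x_3\to\infty$, and both have Laplacian $-4D(x_{13})(x_{21}\cdot\partial_2+\nu)D(x_{23})$ in $x_3$. At $x_1=x_2$, (A.2) gives $Y=(x_{13}^2)^{-1+2\epsilon}/(\epsilon\nu)$.

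For polarizations $b_1,b_2,b_3$, the web is $-\frac18g_0^4N^2C_AC_F$ times the path-ordered integral of
$$V=-\big[(b_1\cdot b_3)\,b_2\cdot(\partial_1-\partial_3)+\text{cyclic}\big]Y .$$
Write $n=we+S\hat\xi$, and let $\mathsf E_i,\mathsf T_i,\mathsf N_i$ be the derivatives in $x_i$ along $e,\hat\xi,n$. The insertion at $x_1=e$ has $b_1=e\,\mathsf T_1-\hat\xi\,\mathsf E_1$.

For $x_2=se$ and $x_3=-tn$, translation invariance gives
$$\begin{aligned}V=\Big\{&2S\mathsf T_2^2+2w\mathsf E_1\mathsf T_2+\frac2S\mathsf E_1^2+\mathsf N_3\Big(3\mathsf T_2+\mathsf T_3+\frac{2w}S\mathsf E_1\Big)\\&+\mathsf E_2\Big[w(3\mathsf T_2+\mathsf T_3)+\frac{1+w^2}S\mathsf E_1\Big]\Big\}Y .\end{aligned}$$
This is integrated with $\mathcal I[\,\cdot\,]=\int ds\,dt\,{\rm sgn}(1-s)[\,\cdot\,]$. We write $\langle O\rangle_0$ and $\langle O\rangle_1$ for $\int dt\,OY$ at $s=0$ and $s=1$.

When $x_2$ and $x_3$ both lie on the second line, $V$ is a total derivative along it. Including that term, $f_{\rm Y}=C_A\Sigma/(8S)$ with
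$$\Sigma=\mathcal I[V]+\langle w(\mathsf T_2-\mathsf T_3)-S(\mathsf E_1+2\mathsf E_2)\rangle_0 .$$

The operators $\mathsf N_3$ and $\mathsf E_2$ give boundary terms. If $\mathcal I[OY]$ is homogeneous of degree $c$ in $x_1$, then $\mathcal I[\mathsf E_1OY]=c\,\mathcal I[OY]-2\langle O\rangle_1$. Applying $\mathsf T_2^j$ to (A.2) gives
$$(j-2\epsilon)\,\mathcal I[\mathsf T_2^jY]=U_j-\langle\mathsf T_2^j\rangle_0,\qquad U_j=\mathcal I\big[\mathsf T_2^j\{D(x_{23})[B(x_{13})-B(x_{12})]\}\big].$$
Together these yield
$$\begin{aligned}\Sigma={}&-\Big\langle2w\mathsf T_2+\frac{10-2w^2}S\mathsf E_1\Big\rangle_1+\frac{2w}S\mathcal N+\frac{SU_2}{1-\epsilon}-\frac{2w\nu'U_1}\nu+\frac{4\nu'U_0}S\\&-\Big\langle\frac{S\mathsf T_2^2}{1-\epsilon}+\frac{4\epsilon w}\nu\mathsf T_2-2S\mathsf E_1+\frac2S(\mathsf E_2+w\mathsf N_3)\Big\rangle_0,\end{aligned}\tag{A.3}$$
where $\mathcal N=\int ds\,{\rm sgn}(1-s)\,\mathsf E_1Y|_{t=0}$. We evaluate $S\Sigma$ in four parts.

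**(i) Terms at $s=1$.** The coincident value of $Y$ gives $[(3+2S^2)\nu'K+w]/(\epsilon\nu)$.

**(ii) $\mathcal N$ and the $B(x_{12})$ terms of $U_j$.** Their $s$ integrals are Beta functions related by integer shifts to
$$\int ds\,{\rm sgn}(1-s)|1-s|^{2\epsilon}s^{-1+2\epsilon}=\frac{\rho}{4\epsilon},$$
$$\rho=\frac{\Gamma(1+2\epsilon)\Gamma(1-4\epsilon)}{\Gamma(1-2\epsilon)}(1+2\cos2\pi\epsilon)=3+48\zeta_3\epsilon^3+\dots$$
One finds $\mathcal N=\nu'(\rho-3)/(2\epsilon^2\nu)-2/(\epsilon\nu)$. For $j=0,1,2$, the integral $\int dt\,\mathsf T_2^jD(x_{23})$ equals $s^{-1-j+2\epsilon}$ times $I$, $S(wf-1)$ and $2(1-\epsilon)w(wf-1)$, respectively. With
$$\theta=\frac{\nu'(1-2\epsilon+2\epsilon^2)}{\epsilon^2\nu^2(1-\epsilon)},$$
this part is $-\rho\theta S^2f-w(3\nu'+4\epsilon)/(\epsilon^2\nu)$.

**(iii) The $B(x_{13})$ terms of $U_j$.** Define $S^2\Xi=\nu\Lambda-w+2(1+wt)t^\nu R^{-1+\epsilon}$. For $j=0,1,2$, the integrals $\int ds\,{\rm sgn}(1-s)\mathsf T_2^jD(x_{23})$ are
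$$t^{-\nu}\Lambda,\qquad-St^{-2+2\epsilon}\Xi,\qquad2(1-\epsilon)\big[t^{-3+2\epsilon}(\Xi-w)+2(1+wt)R^{-2+\epsilon}\big].$$
With $\varpi=1-4\epsilon+2\epsilon^2$, this part is
$$\begin{aligned}&\frac4{\epsilon\nu(1-\epsilon)}\Big[\varpi\Big(\nu C_0-wq+2S^2K-\frac w{2\epsilon}\Big)-\epsilon^2w\Big(2\epsilon X-\frac2\nu-wq_2\Big)\Big]\\&\quad+\frac1\epsilon\Big[\frac{2\nu'w}\nu\Big(2q+\frac1\epsilon\Big)-2wS^2q_3-\Big(4+\frac{6\nu'}\nu\Big)S^2K\Big].\end{aligned}$$

**(iv) Terms at $s=0$.** Here (A.2) and its permutations express $\mathsf E_2Y$, $\mathsf N_2Y$ and $\partial_tY$ through $Y$. Integration gives
$$\mathcal Y\equiv\langle1\rangle_0=\frac{J-I}{2\epsilon^2},\quad\langle\mathsf E_1\rangle_0=-\nu'\mathcal Y,\quad\langle\mathsf E_2\rangle_0=\nu\mathcal Y-\frac{q_2}\epsilon,\quad\langle\mathsf N_3\rangle_0=\frac1{\epsilon\nu},$$
$$S\langle\mathsf T_2\rangle_0=\frac{2q+wq_2}\epsilon-\frac1{2\epsilon^2\nu}-w\mathcal Y,\qquad \epsilon S\Big\langle\frac{\mathsf T_2}t\Big\rangle_0=\frac{S^2f/\nu+2\nu q_2-J}{2(1-\epsilon)}+wq_3,$$
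$$-\frac{S\langle\mathsf T_2^2\rangle_0}{2(1-\epsilon)}=\Big\langle\frac{\mathsf T_2}t\Big\rangle_0+w\langle\mathsf T_2\rangle_0+\frac{wSq_3}\epsilon .$$

The sum of the four parts, exact in $\epsilon$, is
$$\begin{aligned}S\Sigma={}&\Big[\frac1{\epsilon\nu(1-\epsilon)}-\rho\theta\Big]S^2f+\frac{4\varpi C_0+4(1+\epsilon)wq-J}{\epsilon(1-\epsilon)}+\frac{4(\epsilon\nu'S^2-\varpi)}\nu\mathcal Y+\frac{3\nu'K}{\epsilon\nu}\\&+\frac{4(2-3\epsilon)S^2J-8\epsilon S^2K-8\epsilon^2wX}{\nu(1-\epsilon)}-w\Big[\frac{2\nu'(1-\epsilon)}{\epsilon^2\nu^2}+\frac5{\epsilon\nu}+2\theta\Big].\end{aligned}\tag{A.4}$$

### A.3 Master integrals and expansion

Differentiating under the integral sign gives
$$\partial_\chi(s_\chi I)=1+2\epsilon wI,\qquad\partial_\chi(s_\chi K)=1+4\epsilon wK,$$
$$\partial_\chi(s_\chi J)=2\epsilon wJ+4\epsilon q,\qquad\partial_\chi q=2\epsilon s_\chi J,$$
$$\partial_\chi(s_\chi C_0)=2\epsilon(wC_0+s_\chi^2C_1)+q+\frac1{2\epsilon},\qquad\partial_\chi(s_\chi^2C_1)=s_\chi\big[4\epsilon(wC_1+C_0)+J-4K\big].$$
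All six integrals are regular at $\chi=0$. The only other boundary value needed is the Beta function $q(0)=\Gamma(2\epsilon)\Gamma(-4\epsilon)/\Gamma(-2\epsilon)$.

Set $4\epsilon q=1+2\epsilon^2P$ and $4\epsilon C_0=J+2I-8\epsilon^2Q$. To the required orders, the solution is
$$\begin{aligned}
s_\chi I&=\chi+2\epsilon H_{10}+4\epsilon^2H_{110},\qquad K=I|_{\epsilon\to2\epsilon},\\
P&=4\zeta_2+2\chi^2+8\epsilon(\zeta_3+H_{010}),\qquad s_\chi Q=8\epsilon H_{0010},\\
s_\chi\mathcal Y&=4\zeta_2\chi+\tfrac23\chi^3+8\epsilon(\zeta_3\chi+\zeta_2H_{10}+H_{0010}+H_{1000}),\\
s_\chi^2C_1&=-8\epsilon H_{010}+\epsilon^2\big(8\zeta_2\chi^2+\tfrac23\chi^4-32H_{1010}-48H_{0110}\big).
\end{aligned}$$

Up to $O(\epsilon^2)$, Eqs. (A.1) and (A.4) become
$$\frac{f_{\rm X}}{C_A}=\frac f{2\epsilon\nu}-\frac I{2\nu}+\frac1{S^2}\Big[\frac{w^2(I-K)}{2\epsilon}+\frac\epsilon2\big((1+w^2)\mathcal Y-wP\big)-\frac{w(\nu-2\epsilon S^2)C_1}{4\epsilon}\Big],$$
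$$\frac{f_{\rm Y}+f_{\rm c'}}{C_A}=\frac I\nu-6\zeta_3\epsilon f+\frac{\epsilon\mathcal Y}2+\frac{(1+2\epsilon)wP-\mathcal Y-4Q}{4S^2}.$$
Adding $f_{\rm SE}$ and $f_{\rm c}$ gives (3.8), with
$$S^2(h_0+\epsilon h_1)=\frac{(1+w^2)(I-K)}{2\epsilon}+\frac K\nu-6\zeta_3\epsilon S^2f+\frac{wP-\nu'\mathcal Y}4-Q-\frac{w(\nu-2\epsilon S^2)C_1}{4\epsilon}.$$
Its expansion is (3.10) and (3.11).

### A.4 Light-like partner

We restore $n^2$ in (A.1) and (A.4) by homogeneity and set it to zero. Then $S^2=-w^2$, and only the terms of highest degree in $w$ survive. The integrals $J$ and $q_j$ carry a factor $(n^2)^\epsilon$ and drop out, while $I=2K=-1/(2\epsilon w)$.

The differential equation for $C_0$ becomes $X=3wC_0+1/(4\epsilon^2)$, where
$$2wC_0=\int_0^\infty dx\,ds\,{\rm sgn}(1-s)\frac{(1+x)^\epsilon}{[s(s+x)]^{1-\epsilon}}.$$
Without the sign, this is a product of Beta functions equal to $(1+8\zeta_2\epsilon^2+8\zeta_3\epsilon^3)/(6\epsilon^2)$ to the required order. The region $s>1$ contributes $1/(6\epsilon^2)+\zeta_2/3+7\zeta_3\epsilon/3$. Hence $X=\zeta_2-5\zeta_3\epsilon+O(\epsilon^2)$, and
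$$f_{\rm c}+f_{\rm c'}+f_{\rm X}+f_{\rm Y}=\frac{C_A}w\Big[\frac1{2\epsilon\nu}-6\zeta_3\epsilon-\frac X2\Big]+O(\epsilon^2).$$
Adding $f_{\rm SE}$ gives (3.12).
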